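# Smooth Wilson loops from light-like polygons at two loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Wilson loops of planar $\mathcal N=4$ SYM on light-like polygons that approximate an arbitrary smooth, closed, space-like curve winding once around a hyperboloid. We perform the limit of infinitely many edges analytically at two loops. After the cusp terms and a universal term linear in the number of edges are removed, the limit exists and is given by two absolutely convergent, reparametrization invariant integrals. For regular polygons, a one-loop dilogarithm identity had supported the expectation that this limit is the $\frac12$-BPS circular Wilson loop. We find instead $1+\frac{\lambda}{8}+\left(\frac1{192}+\frac1{128\pi^2}\right)\lambda^2$, the value of the circular loop with no coupling to the scalars. Small deformations of the circle reproduce the two-loop Bremsstrahlung function of the same operator. We also extend the dilogarithm identity to irregular polygons and explain why it does not depend on the number of edges.

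## 1 Introduction

This note determines, at two loops in planar $\mathcal N=4$ SYM, the limit of a light-like Wilson loop whose $n$ edges zig-zag ever more finely along a smooth curve. By the duality with MHV amplitudes, this is also a limit of scattering amplitudes at infinite multiplicity.

Bianchi and Leoni [1] studied regular polygons at one loop. They showed that the gluon exchanges between edges with the same time orientation add up to a sum of dilogarithms equal to $\pi^2$ for every $n$. They expected the polygons to tend to the $\frac12$-BPS circle, which is known from localization [2]. They also asked whether their identity has an underlying explanation, and whether it extends to other contours and to higher loops.

A different limit had been proposed by Alday and Maldacena [3]. They argued that the $n$-independent part of a zig-zag is the ordinary Wilson loop, which has no scalar coupling. Xie [4] verified this at one loop for a circle and for pairs of segments. On the circle the two proposals agree at one loop. They first differ at two loops, as the computation of the ordinary loop by Beccaria, Giombi and Tseytlin [5] shows.

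The two-loop remainder function of regular polygons was computed numerically up to $n=30$ in [6]. It was found to grow linearly in $n$, with a constant term close to $2\pi$; see also [7]. A formula for all polygons in two-dimensional kinematics was given by Heslop and Khoze [8] and rederived in [9, 10]. It is an eightfold sum and, to our knowledge, its continuum limit has not been obtained even for the circle. At strong coupling the continuum limit for general curves was found by Toledo [11], who posed its weak coupling counterpart as an open problem.

Here we derive the two-loop limit for every smooth curve of this class, starting from the published finite $n$ expressions. The result is formula (3.4). On the circle it differs from the localization result and coincides with that of [5]. The constant fitted in [6] turns out to be $\frac{\pi^2}{2}+\frac{\pi^4}{72}$. Expanding around the circle, we recover the two-loop Bremsstrahlung function of the ordinary Wilson line [12]. Along the way we show that the identity of [1] is a special case of a functional identity for arbitrary polygons on the hyperboloid.

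## 2 Contour parametrization

We use signature $(-,+,+)$ and place the contours on the unit hyperboloid, which is locally conformal to $\mathbb R^{1,1}$ [13]:
$$
x=\Big(\tan\tau,\ \frac{\cos\phi}{\cos\tau},\ \frac{\sin\phi}{\cos\tau}\Big),\qquad u=\phi+\tau,\quad v=\phi-\tau,\quad |\tau|<\frac\pi2 . \tag{2.1}
$$
The squared distance between two points is
$$
D\equiv(x-\tilde x)^2=\frac{4\sin\frac{u-\tilde u}{2}\,\sin\frac{v-\tilde v}{2}}{\cos\tau\,\cos\tilde\tau}. \tag{2.2}
$$
Curves of constant $u$ or $v$ are straight light-like lines. Our polygons have $n=2m\geq4$ edges. They alternate between $u$-edges, along which $u$ increases at fixed $v$, and $v$-edges, along which $v$ increases at fixed $u$. Both coordinates increase by $2\pi$ around the polygon.

A smooth space-like curve $\gamma$ is described by smooth functions $u(s)$, $v(s)$ such that $u',v'>0$, $|u-v|<\pi$, and $u(s)-s$, $v(s)-s$ are $2\pi$-periodic. We set
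$$
h=\frac{2\pi}{m},\qquad c_j=\big[(j-\tfrac12)h,\,(j+\tfrac12)h\big].
$$
For large $m$ we approximate $\gamma$ by the polygon with edges
$$
\{(u(s),v(jh)):s\in c_j\},\ \ j\in\mathbb Z,\qquad\quad \{(u(lh),v(s)):s\in c_l\},\ \ l\in\mathbb Z+\tfrac12 , \tag{2.3}
$$
where labels are taken modulo $m$. Different parametrizations of $\gamma$ give different polygons. The choice $u=v=s$ gives the regular polygons of [1], up to a rigid motion and a rescaling.

For $w=u,v$ we define
$$
L_w(s,t)=\log\Big|2\sin\frac{w(s)-w(t)}{2}\Big|,\qquad \omega_w(s,t)=\partial_s\partial_tL_w=\frac{w'(s)\,w'(t)}{4\sin^2\frac{w(s)-w(t)}2}. \tag{2.4}
$$
The $\omega_w$ are the bilocal cross-ratios used in [11].

Our estimates rest on one fact. The function $L_w-\log|s-t|$ is smooth, with bounded derivatives, on $|s-t|\le 7\pi/4$. Its double difference over a rectangle in this strip is therefore bounded by a constant times the area of the rectangle. It also follows that
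$$
E=L_u-L_v
$$
is smooth on the whole torus.

We write $\theta(s,t)\in[0,\pi]$ for the distance on the circle, and $[F]_{s\in c}$ for the increment of $F$ across an interval $c$. Constants in $O(\cdot)$ may depend on the parametrized curve, but not on $m$ or on the edge labels.

## 3 The expectation value and its large $n$ limit

Let $a=\lambda/8\pi^2$. In dimensional regularization, up to terms that vanish with $\epsilon$, the two-loop expectation value is [14]
$$
\log\langle W_n\rangle=a\,w_n^{(1)}(\epsilon)+a^2\Big[(-\zeta_2+7\zeta_3\epsilon-5\zeta_4\epsilon^2)\,w_n^{(1)}(2\epsilon)-\frac{\pi^4}{72}+R_n\Big]. \tag{3.1}
$$
Here $R_n$ is the remainder function, which we recall in (5.1). The one-loop term $w_n^{(1)}$ has two parts. One is the finite sum $F_n$ of exchanges between non-adjacent edges. The other consists of $n$ cusp terms, each depending on $\epsilon$ and on a single invariant $x^2_{i-1,i+1}$. As in [3, 4], we delete the cusp terms and send $\epsilon\to0$ at fixed $n$. This leaves
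$$
\log\widehat W_n=(a-\zeta_2a^2)\,F_n+a^2\Big(R_n-\frac{\pi^4}{72}\Big). \tag{3.2}
$$
Changing the finite constant assigned to a cusp only shifts (3.2) by a multiple of $n$.

Our main result is that, for every curve $\gamma$ of section 2 and through order $a^2$,
$$
\log\widehat W_n=c(a)\,n+\log\mathcal W[\gamma]+o(1)\qquad(n\to\infty), \tag{3.3}
$$
where $c(a)$ is independent of the curve and of its parametrization, and
$$
\boxed{\ \log\mathcal W[\gamma]=(a-\zeta_2a^2)\big(\pi^2-A[\gamma]\big)+\frac{a^2}{2}\big(\pi^2-\Delta[\gamma]\big)\ } \tag{3.4}
$$
The two functionals are
$$
A[\gamma]=\frac14\oint\!\!\oint ds\,dt\ \partial_sE\,\partial_tE, \tag{3.5}
$$
$$
\Delta[\gamma]=\int_{0<s_1<s_2<s_3<s_4<2\pi}\!\!d^4s\ \ \omega_u(s_1,s_3)\,\omega_u(s_2,s_4)\,\big[f(z_v)-f(z_u)\big]. \tag{3.6}
$$
With $w_{ij}=w(s_i)-w(s_j)$, we have set
$$
f(z)=\log z\,\log(1-z),\qquad z_w=\frac{\sin\frac{w_{12}}2\,\sin\frac{w_{34}}2}{\sin\frac{w_{13}}2\,\sin\frac{w_{24}}2}\in(0,1).
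$$
Both functionals are manifestly reparametrization invariant, and the integrand of $A$ is smooth.

To see that $\Delta$ converges absolutely, we write $f(z_w)=\Phi(y_w)$, where
$$
y_w=\log\frac{z_w}{1-z_w}=L_w(s_1,s_2)-L_w(s_3,s_2)-L_w(s_1,s_4)+L_w(s_3,s_4) \tag{3.7}
$$
and $\Phi(y)=\log(1+e^y)\log(1+e^{-y})$. The function $\Phi$ is even, and $\Phi$, $\Phi'$ are bounded. Since $y_u-y_v$ is a double difference of $E$, we have $f(z_v)-f(z_u)=O(\theta_{13}\theta_{24})$, with $\theta_{ij}=\theta(s_i,s_j)$. The integrand is thus $O(1/\theta_{13}\theta_{24})$. At fixed $s_1,s_3$, the interlacing pairs $(s_2,s_4)$ with $\theta_{24}\in[x,x+dx]$ have measure $O(\min(x,\theta_{13}))\,dx$. Integrating over them leaves $O(1+|\log\theta_{13}|)$, which is integrable.

The next two sections prove (3.3) and (3.4).

## 4 One-loop integrals and dilogarithm identities

The one-loop correction is $-\frac a2\oint\!\oint dx\cdot d\tilde x/D$, and $dx\cdot d\tilde x=-\frac12\,d\tilde dD$. Hence $F_n=\frac12\sum J_{ij}$, summed over unordered pairs of non-adjacent edges, with
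$$
J_{ij}=\int_{\text{edge }i}\int_{\text{edge }j}\frac{d\tilde dD}{D}. \tag{4.1}
$$
For the moment let edge $i$ join the vertices $x_i$ and $x_{i+1}$, with $i=1,\dots,n$. For even $j-i$ the integral is [15]
$$
J_{ij}={\rm Li}_2(1-\alpha x^2_{i+1,j})+{\rm Li}_2(1-\alpha x^2_{i,j+1})-{\rm Li}_2(1-\alpha x^2_{i,j})-{\rm Li}_2(1-\alpha x^2_{i+1,j+1}),
$$
$$
\alpha=\frac{x^2_{i+1,j}+x^2_{i,j+1}-x^2_{i,j}-x^2_{i+1,j+1}}{x^2_{i+1,j}\,x^2_{i,j+1}-x^2_{i,j}\,x^2_{i+1,j+1}} .
$$
For any polygon of section 2, regular or not, these dilogarithms satisfy
$$
\boxed{\ \sum_{\substack{i<j\\ j-i\ \rm even}}J_{ij}=\pi^2+\Lambda^2,\qquad \Lambda=\sum_{i=1}^n(-1)^i\log\cos\tau_i\ } \tag{4.2}
$$
where $\tau_i$ is the value of $\tau$ at $x_i$.

To prove this, take two distinct $u$-edges. There $v-\tilde v$ is constant, so in (4.1) we may replace $D$ by $M=2\sin\frac{u-\tilde u}2/(\cos\tau\cos\tilde\tau)$. When both points lie on the same edge, $M=2(\tan\tau-\tan\tilde\tau)$ and $d\tilde dM=0$. We can therefore include these pairs and integrate $u$ and $\tilde u$ over the whole circle.

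Let $\rho(u)=-\frac{d}{du}\log\cos\tau$ along the $u$-edges. This function is bounded and piecewise smooth, and direct differentiation gives
$$
\frac{\partial_u\partial_{\tilde u}M}{M}=\frac14+\rho(u)\rho(\tilde u)+\frac12\cot\frac{u-\tilde u}{2}\,\big[\rho(\tilde u)-\rho(u)\big]. \tag{4.3}
$$
The last term is absolutely integrable. Its integral over $\theta(u,\tilde u)>\delta$ vanishes for every $\delta>0$, because the cotangent is odd. The first two terms integrate to $\pi^2+\Lambda^2$. This is the sum over ordered pairs of $u$-edges. The $v$-edges give the same amount, and passing to unordered pairs yields (4.2).

For a regular polygon all the $\cos\tau_i$ are equal, so $\Lambda=0$ and we recover the identity of [1]. Its value is independent of $n$ because it is the integral of the constant $\frac14$ over a torus. That the complete one-loop result reduces to logarithms in these kinematics was observed in [13, 8].

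We now return to the labels (2.3) and take a $u$-edge $j$ and a non-adjacent $v$-edge $l$. By (2.2), $D$ factorizes, so that
$$
J_{jl}=(P_{jl}+p_j)(Q_{jl}+q_l),\qquad P_{jl}=[L_u(s,lh)]_{s\in c_j},\quad Q_{jl}=[L_v(jh,t)]_{t\in c_l}.
$$
Here $p_j,q_l=O(h)$ are the increments of $-\log\cos\tau$ along the two edges. Let a prime restrict a sum to non-adjacent pairs. The sum $\sum_l'Q_{jl}$ telescopes to $L_v(jh,jh-h)-L_v(jh,jh+h)=O(h)$, and likewise $\sum_j'P_{jl}=O(h)$. Moreover $\sum'p_jq_l=-\Lambda^2+O(h)$. Adding (4.2), we obtain
$$
F_n=\frac{\pi^2}2+\frac12{\sum_{j,l}}'P_{jl}Q_{jl}+O(h). \tag{4.4}
$$

Let an index $0$ refer to $u=v=s$. We write $L_w=L_0+b_w$, with $b_w$ smooth and symmetric on the torus. Then
$$
P_{jl}=P^0_{jl}+h\,\partial_sb_u(jh,lh)+O(h^3),\qquad Q_{jl}=-P^0_{jl}+h\,\partial_tb_v(jh,lh)+O(h^3).
$$
The quantity $P^0_{jl}=O(h/\theta)$ is odd in $j-l$. In the cross terms we can thus subtract from $\partial b_w$ its value at $(jh,jh)$, which turns them into Riemann sums of bounded functions. With $(X,Y)\equiv\oint\!\oint\partial_sX\,\partial_tY$, understood as a principal value, this gives
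$$
{\sum}'P_{jl}Q_{jl}+{\sum}'(P^0_{jl})^2\ \longrightarrow\ (L_0,b_u)+(L_0,b_v)+(b_u,b_v). \tag{4.5}
$$
From (2.4) we have $\omega_w+\partial_sL_w\partial_tL_w=\frac14w'(s)w'(t)$. Subtracting the same relation for $L_0$ and integrating, we find $2(L_0,b_w)+(b_w,b_w)=0$. The limit in (4.5) is therefore $-\frac12(E,E)=-2A$.

It remains to evaluate
$$
{\sum}'(P^0_{jl})^2=m\sum_{k=1}^{m-2}\log^2\frac{\sin\frac{(k+1)\pi}m}{\sin\frac{k\pi}m}.
$$
The summand is symmetric under $k\to m-1-k$. By the mean value theorem, the logarithm equals $\log(1+\frac1k)+\frac\pi m(\cot x-\frac1x)$ for some $x\in(\frac{k\pi}m,\frac{(k+1)\pi}m)$. Setting $\sigma_1=\sum_{k\ge1}\log^2(1+\frac1k)$, the terms with $k<m/2$ contribute
$$
m\sigma_1-2+\pi\int_0^{\pi/2}\Big(\cot^2x-\frac1{x^2}\Big)dx+o(1)=m\sigma_1-\frac{\pi^2}2+o(1),
$$
where the $-2$ comes from the tail of $\sigma_1$. Altogether,
$$
F_n=-\sigma_1m+\pi^2-A[\gamma]+o(1). \tag{4.6}
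$$

On the circle, each of the two classes of exchanges supplies $\lambda/16$ of the constant term, as also found in [4]. In [1] the second class is discarded, but each exchange is weighted by twice the factor $a/2$ used here, which leads to the same total $\lambda/8$.

## 5 Two-loop sums

With the edges labelled consecutively, the remainder function is [8, 9, 10]
$$
R_n=-\frac12S-\frac{\pi^4}{72}(n-4),\qquad S=\sum\log U_{i_1i_5}\log U_{i_2i_6}\log U_{i_3i_7}\log U_{i_4i_8}. \tag{5.1}
$$
The sum runs over $1\le i_1<\dots<i_8\le n$ with all $i_{k+1}-i_k$ odd, and $U_{ij}=x^2_{i,j+1}x^2_{i+1,j}/(x^2_{i,j}x^2_{i+1,j+1})$.

We shall prove that
$$
\boxed{\ S=\sigma_2\,m-\frac{\pi^2}{2}\kappa+\Delta[\gamma]+o(1),\qquad \kappa=\int_0^1f(z)\,dz=2-\frac{\pi^2}6\ } \tag{5.2}
$$
with $\sigma_2$ independent of the curve.

In the labels (2.3), equation (2.2) shows that $-\log U$ for two $u$-edges equals
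$$
\ell_{jl}=\int_{c_j}\!ds\int_{c_l}\!dt\ \omega_u(s,t).
$$
The same formula with $\omega_v$ holds for two $v$-edges. A term of $S$ is a choice of four $u$-edges $i<j<k<l$ and of one $v$-edge in each of the four arcs between them. Summing over the $v$-edges integrates $\omega_v$ over the two pairs of opposite arcs. This gives $-\log(1-z_v)$ and $-\log z_v$, evaluated at $(ih,jh,kh,lh)$. Therefore
$$
S=\frac14\sum_{i,k}\ell_{ik}\,G_{ik},\qquad G_{ik}=\sum_{\substack{j,l\\ i<j<k<l<i+m}}\ell_{jl}\,\Phi(y_v). \tag{5.3}
$$
The first sum is over ordered pairs modulo $m$ at cyclic distance $r\ge2$, and $G_{ik}=G_{ki}$.

We compare $G_{ik}$ with its analogue on an infinite straight zig-zag, obtained by replacing $L_w$ with $\log|s-t|$:
$$
g_r=\sum_{j=1}^{r-1}\ \sum_{l\in\mathbb Z\setminus[0,r]}\bar\ell_{|j-l|}\,\Phi(\bar\xi_j-\bar\xi_l),\qquad \bar\ell_r=-\log\Big(1-\frac1{r^2}\Big),\quad \bar\xi_j=\log\Big|\frac j{r-j}\Big| . \tag{5.4}
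$$
We first bound the difference uniformly, then compute its limit, and finally sum over $i$ and $k$.

**Uniform bound.** We claim that, with $\theta=rh$ and for all $2\le r\le m/2$,
$$
G_{ik}-g_r=O\big(\theta^2(1+|\log\theta|)\big). \tag{5.5}
$$
Relabel so that $i=0$ and $k=r$, and represent $l$ in the window $\frac{r-m}2<l\le\frac{r+m}2$. All separations that occur are then at most $\frac{3\pi}2+h$. The double difference bound of section 2 gives
$$
\ell_{jl}=\bar\ell_{|j-l|}+O(h^2),\qquad y_v=\bar\xi_j-\bar\xi_l+O(h^2r|j-l|). \tag{5.6}
$$
At most $2\min(x,r)$ pairs have $|j-l|=x$, so that
$$
h^2r\sum_{j,l}\frac1{|j-l|}=O\big(\theta^2(1+|\log\theta|)\big). \tag{5.7}
$$
Since $\ell_{jl}=O(|j-l|^{-2})$, replacing $y_v$ by $\bar\xi_j-\bar\xi_l$ in $G_{0r}$ costs an error of the size (5.7).

If $l$ lies at distance $d$ from $[0,r]$, then $|\bar\xi_l|\le r/d$ and $|j-l|\le r+d$. As $\Phi$ and $\Phi'$ are bounded,
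$$
\Phi(\bar\xi_j-\bar\xi_l)=\Phi(\bar\xi_j)+O\big(r/|j-l|\big). \tag{5.8}
$$
Inside the window, the second term of (5.8) enters $G_{0r}-g_r$ multiplied by $\ell_{jl}-\bar\ell_{|j-l|}=O(h^2)$, which again gives (5.7). Outside the window it enters $g_r$ only. There $|j-l|\ge m/4$, so it contributes $O(r^2/m^2)$.

For the first term of (5.8) the sum over $l$ telescopes:
$$
\sum_{l=r+1}^{m-1}\ell_{jl}=\Big[L_u\big(p,-\tfrac h2\big)-L_u\big(p,rh+\tfrac h2\big)\Big]_{p\in c_j}=\sum_{l\in\mathbb Z\setminus[0,r]}\bar\ell_{|j-l|}+O(h^2r). \tag{5.9}
$$
Summing the error over $j$ gives $O(\theta^2)$, which completes the proof of (5.5).

**Limit at fixed separation.** Let $h\to0$ with $(ih,kh)\to(s,t)$ and $s<t<s+2\pi$. We claim that there is a universal constant $g_*$ such that
$$
G_{ik}=-\kappa\log\big(h^2\omega_u(s,t)\big)+g_*+H(s,t)+o(1), \tag{5.10}
$$
where
$$
H(s,t)=\int_s^t\!dp\int_t^{s+2\pi}\!dq\ \omega_u(p,q)\,\big[f(z_v)-f(z_u)\big]
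$$
and the cross-ratios are evaluated at $(s,p,t,q)$. In this step the constants may depend on $s$ and $t$.

Fix a small $\delta>0$ and isolate the two corners where $\theta(p,q)\le\delta$. In the corner at $s$, put $j=i+\mu$ and $l=i-\nu$ with $\mu,\nu\geq1$. There $\ell_{jl}=\bar\ell_{\mu+\nu}+O(h^2)$ and $y_v=\log(\mu/\nu)+O(h(\mu+\nu))$. This corner contributes
$$
\sum_{2\le x\le\delta/h}\bar\ell_x\sum_{\mu=1}^{x-1}f\Big(\frac\mu x\Big)+O(\delta)=\kappa\log\frac\delta h+t_*+O(\delta)+o(1), \tag{5.11}
$$
with $t_*$ a universal constant. We have used $\bar\ell_x=x^{-2}+O(x^{-4})$ and $\sum_\mu f(\mu/x)=\kappa x+O(1)$, which holds because $f$ has bounded variation. The corner at $t$ gives the same.

Outside the corners we have a Riemann sum for the bounded function $\omega_uf(z_v)$. The integrand of $H$ is $O(1/\theta(p,q))$, so the limit of this sum is $H(s,t)+O(\delta)$ plus the integral of $\omega_uf(z_u)$ outside the corners.

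To compute the latter, we use the coordinate $\xi(p)=L_u(s,p)-L_u(t,p)$, which covers $\mathbb R$ on each of the two arcs. Then $y_u=\xi(p)-\xi(q)$ and
$$
\omega_u(p,q)\,dp\,dq=\frac{d\xi(p)\,d\xi(q)}{4\cosh^2(y_u/2)}=d\xi(p)\,dz_u . \tag{5.12}
$$
The first equality is the Möbius invariance of $\omega_u$, applied to the projective coordinate equal to $e^{\xi}$ on one arc and $-e^{\xi}$ on the other. Up to factors $1+O(\delta)$, the two corners are
$$
e^{\xi(p)}+e^{\xi(q)}\le\delta\,u'(s)\,e^{-L_u(s,t)},\qquad e^{-\xi(p)}+e^{-\xi(q)}\le\delta\,u'(t)\,e^{-L_u(s,t)} .
$$
At fixed $z_u=z$, the variable $\xi(p)$ therefore ranges over a set of length $-\log[\delta^2\omega_u(s,t)\,z(1-z)]+O(\delta)$. We integrate this against $f(z)$ and add the two corners (5.11). The terms in $\log\delta$ cancel. Sending first $h\to0$ and then $\delta\to0$ proves (5.10), with
$$
g_*=2t_*-\int_0^1f(z)\log[z(1-z)]\,dz .
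$$

The same argument applies to (5.4), with $h=1/r$, $s=0$, $t=1$ and $H=0$. The unbounded range of $q$ is harmless, since the integrand decays as $q^{-2}$. Hence
$$
g_r=2\kappa\log r+g_*+o(1)\qquad(r\to\infty). \tag{5.13}
$$

**Sum over $i$ and $k$.** Define $\sigma_2=\frac12\sum_{r\ge2}\bar\ell_rg_r$, which converges by (5.13). Then
$$
4(S-\sigma_2m)=\sum_{i,k}\ell_{ik}(G_{ik}-g_r)+\sum_i\Big[\sum_k\ell_{ik}\,g_r-2\sum_{r\ge2}\bar\ell_r\,g_r\Big]. \tag{5.14}
$$
In the first sum, (5.5) bounds the summand by $O(h^2(1+|\log\theta|))$, so dominated convergence applies. We use (5.10), (5.13) and $\oint\!\oint\omega_uH=4\Delta$, and find the limit
$$
4\Delta-\kappa\oint\!\!\oint\omega_u\log(\theta^2\omega_u). \tag{5.15}
$$

For the second sum, equation (5.9) with $r=2$ gives $\sum_k\ell_{ik}=2\sum_{r\ge2}\bar\ell_r+O(h^2)$. At the total cost of $O(h\log h)$ we can thus replace $g_r$ by $g_r-g_*+2\kappa\log h$. This quantity is $O(1+|\log rh|)$ and tends to $2\kappa\log\theta$ at fixed $\theta=rh$. Moreover $h^{-2}(\ell_{ik}-\bar\ell_r)$ is bounded and tends to $\omega_u-\theta^{-2}$. By dominated convergence the second sum tends to
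$$
2\kappa\oint\!\!\oint\Big(\omega_u-\frac1{\theta^2}\Big)\log\theta-8\pi\kappa\int_\pi^\infty\frac{\log\theta}{\theta^2}\,d\theta , \tag{5.16}
$$
where the last term comes from $r>m/2$. Adding (5.15) and (5.16), we get
$$
\lim_{m\to\infty}4(S-\sigma_2m)=4\Delta-\kappa\lim_{\delta\to0}\Big[\iint_{\theta>\delta}\omega_u\log\omega_u+\frac{8\pi(1+\log\delta)}{\delta}\Big]. \tag{5.17}
$$

The remaining integral is elementary. With $\psi=u(t)-u(s)$, primitives in $t$ of $\omega_u$ and $\omega_uL_u$ are
$$
-\frac{u'(s)}2\cot\frac\psi2,\qquad -\frac{u'(s)}2\Big[(1+L_u)\cot\frac\psi2+\frac\psi2\Big].
$$
We evaluate them between $t=s+\delta$ and $t=s+2\pi-\delta$. The terms in $u''$ cancel between the two endpoints, leaving
$$
\int dt\,\omega_u=\frac2\delta+O(\delta),\qquad \int dt\,\omega_uL_u=\frac2\delta\big[1+\log(u'(s)\delta)\big]-\frac\pi2u'(s)+O(\delta\log\delta).
$$
Since $\log\omega_u=\log u'(s)+\log u'(t)-2L_u$, the bracket in (5.17) tends to $\pi\oint u'(s)\,ds=2\pi^2$. This proves (5.2).

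From (5.1) and (5.2), the $n$-independent part of $R_n-\frac{\pi^4}{72}$ is
$$
\frac{\pi^2}4\kappa+\frac{\pi^4}{24}-\frac\Delta2=\frac{\pi^2-\Delta}2 .
$$
Inserting this and (4.6) into (3.2) establishes (3.3) and (3.4), with
$$
c(a)=-\frac{\sigma_1}2(a-\zeta_2a^2)-\Big(\frac{\sigma_2}4+\frac{\pi^4}{72}\Big)a^2 .
$$

## 6 Circular limit

On the circle $u=v$, so $A=\Delta=0$. The remainder function of the regular polygons therefore behaves as
$$
R_n=-\Big(\frac{\sigma_2}4+\frac{\pi^4}{72}\Big)n+\frac{\pi^2}2+\frac{\pi^4}{72}+o(1). \tag{6.1}
$$
The constant term is $6.2877\ldots$, which explains why the fit of [6] came so close to $2\pi=6.2831\ldots$

Formula (3.4) gives $\log\mathcal W=\pi^2a+\big(\frac{\pi^2}2-\frac{\pi^4}6\big)a^2$, that is
$$
\boxed{\ \mathcal W[\bigcirc]=1+\frac\lambda8+\Big(\frac1{192}+\frac1{128\pi^2}\Big)\lambda^2+O(\lambda^3)\ } \tag{6.2}
$$
The $\frac12$-BPS circle is $\frac{2}{\sqrt\lambda}I_1(\sqrt\lambda)=1+\frac\lambda8+\frac{\lambda^2}{192}+\dots$ [2]. The agreement found in [1] thus does not extend to two loops. For a circle whose scalar coupling has strength $\zeta$, the result of [5] is
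$$
\langle W^{(\zeta)}\rangle=1+\frac\lambda8+\Big[\frac1{192}+\frac{(1-\zeta^2)^2}{128\pi^2}\Big]\lambda^2+O(\lambda^3),
$$
and (6.2) is precisely its value at $\zeta=0$.

The difference from the localization result cannot be attributed to the deleted cusp terms. On the regular polygon $x_{i-1,i+1}^2=16\sin^2\frac\pi n$. At each order in $\epsilon$ the cusp terms are then $n$ times a polynomial in $\log\sin\frac\pi n$, and such an expression has no $n$-independent term at large $n$.

At every finite $n$ the two-loop term of (3.2) has uniform transcendental weight four. The limit does not. The term of lower weight in (6.2) comes from the rational part of $\kappa=2-\zeta_2$.

## 7 Second order in the deformation of the circle

The identification with the ordinary Wilson loop can also be tested on non-circular contours. We take $u=s$ and $v=s+\eta(s)$, with $\eta=\sum_k\eta_ke^{iks}$ smooth and small. To first order, this displaces the circle in the time direction by $\tau=-\eta/2$, and
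$$
L_v-L_u=e(s,t)\equiv\frac{\eta(s)-\eta(t)}2\cot\frac{s-t}2,
$$
$$
\omega_v-\omega_u=K\equiv\partial_s\partial_te=\omega_0\,\big[\eta'(s)+\eta'(t)-2e\big]. \tag{7.1}
$$
For $k>0$ the coefficient of $\eta_k$ in $e$ is $\frac i2(e^{iks}+e^{ikt})+i\sum_{j=1}^{k-1}e^{ijs+i(k-j)t}$. Parseval's identity and $\sum_jj(k-j)=k(k^2-1)/6$ then give, at second order,
$$
A=\frac14(e,e)=\frac{\pi^2}6\sum_{k\in\mathbb Z}|k|(k^2-1)|\eta_k|^2 . \tag{7.2}
$$

The proof of (5.2) is unchanged if we sum over the $u$-edges first, since the origin of the lattice plays no role in it. Hence $\Delta$ is symmetric under $u\leftrightarrow v$. Averaging its two forms, with $\Omega_w=\omega_w(s_1,s_3)\omega_w(s_2,s_4)$, we find
$$
\Delta=-\frac12\int d^4s\,(\Omega_v-\Omega_u)\big[f(z_v)-f(z_u)\big]=-\frac14\oint\!\!\oint K\,H+O(\eta^3). \tag{7.3}
$$
We thus need $H$ only to first order.

Let $\chi_1(\xi)$ and $\chi_2(\xi)$ denote the function $e(s,\cdot)-e(t,\cdot)$ on the two arcs, expressed in the coordinate $\xi$. By (3.7) and (5.12),
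$$
H=\int dy\,\frac{\Phi'(y)}{4\cosh^2(y/2)}\int d\xi\,\big[\chi_1(\xi+y)-\chi_2(\xi)\big].
$$
Both functions tend exponentially fast to $\eta'(s)-e(s,t)$ as $\xi\to-\infty$, and to $e(s,t)-\eta'(t)$ as $\xi\to+\infty$. By (7.1), the inner integral is therefore $-yK/\omega_0$ plus a term independent of $y$. That term drops out because $\Phi'$ is odd. Hence $H=-\beta K/\omega_0$, with
$$
\beta=\int_0^1dz\,z(1-z)f'(z)\log\frac z{1-z}=\kappa-2\int_0^1z\log^2z\,dz=\frac32-\frac{\pi^2}6 .
$$
Since $K$ integrates to zero in either argument, $\oint\!\oint K^2/\omega_0=-2\oint\!\oint e\,\partial_s\partial_te=8A$. So $\Delta=2\beta A$ at second order. In terms of the modes $\tau_k=-\eta_k/2$, formula (3.4) becomes
$$
\log\frac{\mathcal W[\gamma]}{\mathcal W[\bigcirc]}=-2\pi^2B\sum_{k\in\mathbb Z}|k|(k^2-1)|\tau_k|^2+O(\eta^3),\qquad B=\frac a3+\Big(\frac12-\frac{\pi^2}9\Big)a^2 . \tag{7.4}
$$

This is the response to a time-like displacement of a conformal line operator with Bremsstrahlung function $B$, whose displacement two-point function is $12B/x^4$ [16]. For the ordinary Wilson line in $\mathcal N=4$ SYM, the small angle limit of the cusp anomalous dimension gives [12]
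$$
B=C_F\Big[\frac{\hat\alpha}3+\frac{C_A}4\Big(1-\frac{\pi^2}9\Big)\hat\alpha^2+\dots\Big],\qquad \hat\alpha=\frac{\alpha_s}\pi-\frac{\pi^2}{12}C_A\Big(\frac{\alpha_s}\pi\Big)^2+\dots
$$
In the planar limit $C_F\alpha_s/\pi=a$ and $C_A\alpha_s/\pi=2a$, and this expression reduces to the coefficient in (7.4).

The limit (3.4) has been derived for every curve $\gamma$ of section 2. Its agreement with the ordinary Wilson loop has been established here on the circle and at second order around it. We conjecture that the agreement holds for all $\gamma$, in which case (3.4) is the two-loop expectation value of that operator on an arbitrary contour of this class.
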